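\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{\scshape Gradual search among unequal products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A buyer learns about $N$ products gradually, one at a time and at a cost, and may buy any of them whenever she likes. The expected value of the product under study follows a Brownian motion. This stoppable bandit problem violates Whittle's condition, and earlier solutions cover only two products or identical ones. I solve it for any number of products with arbitrary initial values, volatilities, and search costs. The value function is computed in $N$ steps, each of which absorbs one product into the outside option. The optimal policy is an \emph{index contest}: each product receives an index and a purchase threshold, both functions of its own running minimum. The product to search is the one that maximizes $(\sigma_i^2/c_i)\,p_i(1-p_i)$, where $p_i$ is its probability of being bought. The theorem also covers products that improve while they are worked on, and discounted geometric values. In particular, it solves the discounted problem of locating a signal among $N$ channels of unequal strength, for every prior.
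\end{abstract}

\section*{Introduction}

\paragraph{} A buyer who compares products seldom learns everything about one before turning to the next. She studies a product for a while, moves on when the news is bad, and may come back later. She also buys before her uncertainty is resolved, sometimes choosing a product she never studied. \citet{KSV} model this by letting the expected value of the product under study follow a Brownian motion, at a flow cost. They solve the model with two identical products, and their extensions consider two unequal products and larger sets of identical ones. What should the buyer do when there are many products, and some are easier to learn about than others?

The rules of Weitzman and Gittins do not answer this question. The buyer has two ways to act on a product, searching it and buying it, and which is better depends on her alternatives. So the condition of \citet{Whittle} and \citet{Glazebrook} for an index theorem fails. The problem is a free-boundary problem in $N$ dimensions with no symmetry. The discrete problem in which boxes can be taken unopened is NP-hard \citep{FLL}.

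\paragraph{} I solve the Brownian problem for every $N$, every initial state, and arbitrary volatilities $\sigma_i$ and costs $c_i$. The value function comes from an elimination algorithm that uses only one-dimensional integrals and root finding. The algorithm sorts the products into three groups: those that are ignored, those that may be searched, and a default that is never searched but may be chosen. The default can be a product rather than the outside option. If $p_i$ is the probability that product $i$ is eventually bought, the buyer searches a product that maximizes
\[
\frac{\sigma_i^2}{c_i}\,p_i(1-p_i).
\]

\paragraph{} The idea comes from the promotion contests of \citet{Durandard}. His principal also allocates one task among several candidates and then makes an irreversible choice. He lets each candidate face his rivals only through an outside option that falls during the contest. The choice then splits into individual trials: a candidate wins when his type reaches a threshold that depends on his own running minimum. I show that a policy of this form is optimal for the buyer.

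The difficulty is to find the indices and thresholds. In Durandard's model they come from participation constraints, one worker at a time, and his argument rests on a version of Whittle's condition. Here they must be calibrated jointly. I show that the weakest product and the outside option can be replaced, exactly, by one better outside option. Repeating this step removes all the products. An inequality on the curvature of the value in the outside option survives each step and proves optimality. I borrow the form of the policy from that paper but use none of its theorems.

\paragraph{} Section \ref{sec:model} presents the model and Section \ref{sec:main} the solution. Section \ref{sec:signal} applies it to signal detection. Section \ref{sec:proof} proves the main theorem, Section \ref{sec:ext} removes the outside option, and Section \ref{sec:conclusion} concludes. Two lemmas are proved in the Appendix.

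\paragraph{Literature:} The closest paper is \citet{KSV}, which builds on the one-product model of \citet{BSV}. I claim no novelty for the cases treated there, but I know of no earlier solution with three or more unequal products. \citet{KV}, \citet{FSS}, and \citet{CM} solve other models of learning before choice, with two alternatives or two states.

A second literature extends \citet{Weitzman} to boxes that can be handled in several ways; see \citet{Doval}. \citet{CCHS} note how little is known about such problems when Whittle's condition fails. For general finite models, \citet{BLW} and \citet{CCD} give policies that earn a constant fraction of the optimum. My model is more special, and the solution is exact.

Third, \citet{PR} and \citet{Zigangirov} proposed to locate a Brownian signal by always observing the most likely channel. \citet{ERZ} showed that, for some priors, this does not minimize the mean time to reach a given confidence. Two recent papers establish its optimality under a uniform prior \citep{Yes} and over a fixed horizon \citep{Horizon}. These papers treat identical channels. For unequal channels, \citet{HCZ} give a policy that is optimal as the error probability vanishes. I use a different criterion, discounted reward, and obtain an exact solution for unequal channels and all priors.

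Finally, smooth pasting across switching curves goes back to \citet{MSV}. Summarizing a group of alternatives by one number resembles the inclusive value of \citet{McFadden}. The martingale of Section \ref{subsec:attain} is of the type introduced by \citet{AY}.

\section{Model}\label{sec:model}

\subsection{Actions and values}

\paragraph{} There are $N$ products and an outside option, labeled $0$, with constant value $X^0_t=x_0$. Let $T^i(t)$ be the time spent on product $i$ up to date $t$. The value of product $i$ is
\[
X^i_t=x_i+\mu_iT^i(t)+\sigma_iB^i_t ,\qquad \sigma_i>0.
\]
A \textbf{search process} consists of a filtered probability space, continuous nondecreasing adapted processes $T^i$ with $T^i(0)=0$ and $\sum_iT^i(t)=t$, and continuous martingales $B^i$, started at zero, with $\langle B^i,B^j\rangle=\mathbf 1_{\{i=j\}}T^i$. Thus the buyer may randomize and split her attention, and a product that she is not searching stays where it is. A \textbf{policy} is a search process, a stopping time $\tau$, and a choice $J\in\{0,\dots,N\}$ made at $\tau$.

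\subsection{Payoffs and objective}

\paragraph{} Searching product $i$ costs $c_i$ per unit of time. The net payoff is
\[
Z=X^J_\tau-\sum_{i=1}^Nc_iT^i(\tau).
\]
Fix $\gamma\geq0$. If $\gamma=0$, the buyer maximizes $\E[Z]$ over policies with $\E[\tau]<\infty$. If $\gamma>0$, she maximizes $\gamma^{-1}\log\E[e^{\gamma Z}]$, with $e^{\gamma Z}=0$ on $\{\tau=\infty\}$. Let $V(x)$ be the supremum.

\begin{assumption}\label{ass:drift}
For every $i$, $\;0\leq\mu_i+\gamma\sigma_i^2/2<c_i$.
\end{assumption}

The analysis uses the constants
\[
\alpha_i=\frac{2c_i}{\sigma_i^2},\qquad \beta_i=\frac{2(c_i-\mu_i)}{\sigma_i^2}-\gamma .
\]
Assumption \ref{ass:drift} says that $0<\beta_i\leq\alpha_i$. For $p\in[0,1]$, define
\begin{align*}
K_i(p)&=\alpha_i(1-p)+\beta_ip, & k_i(p)&=K_i(p)+\gamma p(1-p),\\
\varphi_i(p)&=\frac{K_i(p)}{p(1-p)}=\frac{\alpha_i}{p}+\frac{\beta_i}{1-p}, & F_i(p)&=\int_p^1\frac{1-u}{k_i(u)}\,du ,
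\end{align*}
with $\varphi_i(0)=\varphi_i(1)=\infty$. Let $a_i=F_i(0)$. The function $K_i$ is nonincreasing, and
\begin{equation}\label{eq:generator}
\frac{\sigma_i^2}{2}\big(k_i(p)+\gamma p^2\big)+\mu_ip-c_i=0 .
\end{equation}

\subsection{Discussion of the model}

\paragraph{Pure learning:} The case $\gamma=0$, $\mu_i=0$ is the model of \citet{KSV}. There $k_i$ is the constant $2c_i/\sigma_i^2$, and $a_i=\sigma_i^2/(4c_i)$.

\paragraph{Discounting:} If $\gamma=1$ and $c_i=r$, the buyer maximizes $\E[e^{-r\tau}\exp(X^J_\tau)]$. This describes a firm that develops one project at a time and eventually launches one, when project values are geometric Brownian motions.

\paragraph{Drift:} Assumption \ref{ass:drift} requires that working on a product does not make it worse on average, and does not improve it fast enough to repay the cost forever.

\section{Main Result}\label{sec:main}

\subsection{Benchmark}

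\paragraph{} Consider one product and an outside option $s$. By \eqref{eq:generator}, the value solves $V''=k_i(V')$ where the buyer searches. Its slope $p$ rises from $0$, where she quits, to $1$, where she buys. Integrating gives
\begin{equation}\label{eq:single}
V-x_i=F_i(p).
\end{equation}
She searches when $s-a_i<x_i<s+\int_0^1u\,du/k_i(u)$. The purchase threshold moves with $s$, which is why Whittle's condition fails.

Now suppose that the rivals of product $i$ matter only through $s$, and write $p_j=\partial V/\partial x_j$. Differentiating the one-product solution gives
\[
\frac{\partial^2V}{\partial x_i\partial x_j}=-\big(\varphi_i(p_i)+\gamma\big)\,p_ip_j\qquad(j\neq i).
\]
If the buyer is indifferent between searching $i$ and $j$, symmetry of this derivative suggests $\varphi_i(p_i)=\varphi_j(p_j)$. This heuristic motivates the next definition; the proofs do not rely on it.

\subsection{The index contest}

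\paragraph{Ties:} Let $A$ be a nonempty set of products. A \textbf{tie} on $A$ is a vector $(p_j)_{j\in A\cup\{0\}}$ of positive numbers with sum one, such that $\varphi_i(p_i)$ has the same value $\lambda$ for all $i\in A$. Let $e_j$ be the $j$th unit vector.

\begin{lemma}\label{lem:ties}
For each $q\in(0,1)$ there is exactly one tie on $A$ with $p_0=1-q$. It is a smooth semialgebraic function of $q$, with the following properties.
\begin{enumerate}
\item[(i)] For every $i\in A$, $\log(p_i/p_0)$ has a strictly positive derivative.
\item[(ii)] $\lambda p_0(1-p_0)$ is nonincreasing, and tends to $\sum_{i\in A}\alpha_i$ as $q\to0$.
\item[(iii)] As $q\to1$, either $\lambda$ has a finite limit or $\lambda\to\infty$. In the second case, $p\to e_d$ for some $d\in A$, called \textbf{dominant}, and $\beta_d\geq\sum_{j\in A\setminus d}\alpha_j$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:ties}. Write $\Lambda=\lambda+\gamma$, and define the \textbf{level} of a tie by
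\[
z=\int_0^q\frac{du}{\Lambda(u)(1-u)} .
\]
Levels fill an interval $(0,\bar z_A)$. If $\lambda$ has a finite limit, then $\bar z_A=\infty$. Otherwise $\lambda$, being semialgebraic, grows at least like a power of $1/(1-q)$, and $\bar z_A<\infty$. So $\bar z_A$ is finite exactly when $A$ has a dominant product. This always holds when $A$ is a singleton.

Let $p^A(z)$ be the tie of level $z$. Extend it continuously by $p^A(z)=e_0$ for $z\leq0$ and $p^A(z)=e_d$ for $z\geq\bar z_A$. Guided by \eqref{eq:single}, set
\[
\xi^A_i(z)=z-F_i\big(p^A_i(z)\big).
\]
At a tie, $k_i(p_i)=\Lambda p_i(1-p_i)$. Hence, on $(0,\bar z_A)$,
\begin{equation}\label{eq:curve}
dz=-\frac{d\log p_0}{\Lambda},\qquad d\xi^A_i=\frac{d\log(p_i/p_0)}{\Lambda},\qquad \sum_{i\in A}p_i\,d\xi^A_i=dz .
\end{equation}
By Lemma \ref{lem:ties}(i), each $\xi^A_i$ is an increasing homeomorphism of $\R$.

If $\ell\in A$, adding $p_\ell$ to $p_0$ turns a tie on $A$ into a tie on $A\setminus\ell$ with the same $\lambda$. When the first has level $z$, I write $z'$ for the level of the second, with $z'=0$ if $A=\{\ell\}$.

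\paragraph{Elimination:} I define a function $v^A(x,s)$ of the values $x=(x_i)_{i\in A}$ and an outside option $s$. Set $v^\emptyset(s)=s$. For nonempty $A$, let $z_i$ solve $\xi^A_i(z_i)=x_i-s$, and let $z_*=\min_iz_i$. Exactly one of three steps applies.
\begin{description}
\item[Discard.] If $z_*\leq0$, pick $\ell$ with $z_\ell\leq0$, that is, $x_\ell+a_\ell\leq s$. Set $v^A(x,s)=v^{A\setminus\ell}(x_{-\ell},s)$.
\item[Merge.] If $0<z_*<\bar z_A$, pick $\ell$ with $z_\ell=z_*$. Set
\[
v^A(x,s)=v^{A\setminus\ell}(x_{-\ell},s'),\qquad s'=s+z_\ell-z_\ell' .
\]
\item[Replace.] If $z_*\geq\bar z_A$, let $d$ be dominant in $A$. Set $v^A(x,s)=v^{A\setminus d}(x_{-d},x_d)$.
\end{description}
Let $v(x)$ be the result for $A=\{1,\dots,N\}$ and $s=x_0$.

After a merge, each remaining product satisfies
\begin{equation}\label{eq:above}
x_i\geq s+\xi^A_i(z_\ell)=s'+\xi^{A\setminus\ell}_i(z'_\ell).
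\end{equation}
So the new problem has minimal level at least $z'_\ell>0$, and a merge is never directly followed by a discard.

\paragraph{Indices and thresholds:} The \textbf{default} $j_0$ is the product removed by the last replace step, or $0$ if there is none. After that step, the algorithm makes some discards and then only merges. The products removed by these merges form the \textbf{consideration set} $C$. If $C$ is empty, then $v(x)=x_{j_0}$.

Otherwise, let $C=A_1\supset\dots\supset A_n$ and $x_{j_0}=s_1,\dots,s_n$ be the sets and outside options at these merges. If product $i$ is removed at the $k$th merge, let $h_i$ be the value of $s_k+z_*$ at that merge. These numbers are nondecreasing in $k$ by \eqref{eq:above}, and the last one equals $v(x)$. They cut $[x_{j_0},v(x)]$ into $n$ consecutive intervals, some possibly degenerate. For $h$ in the $k$th interval and $i\in A_k$, let
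\[
\bar p_i(h)=p^{A_k}_i(h-s_k),\qquad y_i(h)=h-F_i\big(\bar p_i(h)\big)=s_k+\xi^{A_k}_i(h-s_k).
\]
The pieces agree at the endpoints, by the definition of $s'$. So $y_i$ is an increasing homeomorphism from $[x_{j_0},h_i]$ onto $[x_{j_0}-a_i,x_i]$. Define the \textbf{index} and the \textbf{purchase threshold} of product $i$ by
\[
\Gamma_i(m)=y_i^{-1}(m),\qquad P_i(m)=m+\int_{\bar p_i(\Gamma_i(m))}^1\frac{du}{k_i(u)} .
\]
For $m<x_{j_0}-a_i$, set $\Gamma_i(m)=m+a_i$. Finally, let $m^i_t=\min_{u\leq t}X^i_u$.

\begin{definition}
The \textbf{index contest} (i) searches only products in $C$ whose index $\Gamma_i(m^i_t)$ is highest; (ii) buys the first product for which $X^i_t=P_i(m^i_t)$; and (iii) takes the default if all the indices fall to $x_{j_0}$ before then. If $C$ is empty, it takes the default at once.
\end{definition}

\subsection{Optimality}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass:drift}, the following hold for every $N$ and every $x$.
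\begin{enumerate}
\item[(a)] $V(x)=v(x)$, and the index contest is an optimal policy.
\item[(b)] $V$ is continuously differentiable. Under any optimal policy, $p_j=\partial V/\partial x_j$ equals
\[
\E\big[e^{\gamma Z}\mathbf 1_{\{J=j\}}\big]\big/\E\big[e^{\gamma Z}\big].
\]
When $\gamma=0$, this is the probability of choosing $j$.
\item[(c)] If $C$ is nonempty, the product merged last has the highest initial index, and it minimizes $\varphi_i(p_i)$ over all products.
\end{enumerate}
\end{theorem}

Section \ref{sec:proof} contains the proof. Since $x$ is arbitrary, part (c) says where to search from any state. Under pure learning, $1/\varphi_i(p_i)=(\sigma_i^2/2c_i)\,p_i(1-p_i)$, which gives the rule in the introduction.

\subsection{Features of the index contest}

\paragraph{Falling standards:} By \eqref{eq:curve}, along each piece of the construction,
\[
dP_i=\Lambda^{-1}\,d\log\frac{1-p_i}{p_0}.
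\]
The ratio $(1-p_i)/p_0=1+\sum_{j\in A_k\setminus i}p_j/p_0$ is nondecreasing by Lemma \ref{lem:ties}(i). So $P_i$ is nondecreasing in $m$, and purchase thresholds can only fall as the search goes on.

\paragraph{Proportional substitution:} Raising the value of the product merged last leaves all earlier steps unchanged. Its rivals then enter $V$ only through the last outside option. So good news about this product lowers every other $p_j$ in the same proportion, as in a logit model.

\paragraph{Dependence on the rivals:} Unlike Gittins indices, the functions $\Gamma_i$ depend on the initial values of all the alternatives. For example, take two products under pure learning, with $a_1>a_2$ and $x_2<x_1+a_1<x_2+a_2$. If $x_0$ lies between $x_1+a_1$ and $x_2+a_2$, product $1$ is discarded and product $2$ is searched. If $x_0$ is low, product $2$, which is dominant, becomes the default, and only product $1$ is searched.

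\section{Locating a signal}\label{sec:signal}

\paragraph{} A signal is in channel $\theta\in\{1,\dots,N\}$, or absent if $\theta=0$. The prior is $\rho$, with $\rho_i>0$ for $i\geq1$. Observing channel $i$ produces a Brownian motion with drift $b_i\neq0$ if $\theta=i$, and no drift otherwise. The observer stops and names a state $J$. She earns $w_J>0$ if she is right and nothing otherwise, and she discounts at rate $r>0$.

Let $\E_0$ be the expectation when the signal is absent. The likelihood ratio of state $i$ is $L^i_t=\exp(b_iB^i_t-b_i^2T^i(t)/2)$, and $L^0=1$. A change of measure gives
\[
\E\big[e^{-r\tau}w_J\mathbf 1_{\{J=\theta\}}\big]=\E_0\big[e^{-r\tau}w_J\rho_JL^J_\tau\big].
\]
This is the model of Section \ref{sec:model} with $X^j=\log(w_j\rho_jL^j)$, $\gamma=1$, $c_i=r$, $\sigma_i=|b_i|$, and $\mu_i=-b_i^2/2$. So $\alpha_i=\beta_i=2r/b_i^2$.

\begin{corollary}
For all $N$, $\rho$, $b$, and $w$, the index contest is optimal and the value is $e^{v(x)}$. Unless stopping at once is optimal, the observer starts with a channel that maximizes $b_i^2\,p_i(1-p_i)$, where $p_i$ is the share of her value that comes from correctly naming $i$. If the $|b_i|$ are equal and the $w_i$ are equal, then always observing a most likely channel is optimal for every prior.
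\end{corollary}

\begin{proof}
The first two claims are Theorem \ref{thm:main} when $\rho_0>0$, and Proposition \ref{prop:none} below when $\rho_0=0$. With equal $|b_i|$, ties are symmetric by uniqueness, so no set of two or more channels has a dominant one. Channels are then eliminated in increasing order of $x_i$, and the functions $y_i$ coincide on their common domains. By Section \ref{subsec:attain}, the searched channel is at or above $y_i$ at the current highest index, and the others are at or below that value. So it has the highest $X^i$.
\end{proof}

Thus the failure of following the leader found by \citet{ERZ} does not occur under the discounted criterion.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\paragraph{} There are five steps.
\begin{itemize}
\item Section \ref{subsec:merge} differentiates the merge step and states that $v$ is $C^1$.
\item Section \ref{subsec:curvature} bounds the curvature of $v$ in each coordinate.
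\item Section \ref{subsec:upper} deduces that $V\leq v$.
\item Section \ref{subsec:attain} shows that the index contest earns $v$.
\item Section \ref{subsec:first} proves parts (b) and (c).
\end{itemize}
The coordinate $s$ is labeled $0$, and $p=(p_j)_{j\in A\cup\{0\}}$ denotes the gradient of $v^A$. A tilde marks an object of the smaller problem to which a step leads.

\subsection{The merge step}\label{subsec:merge}

\paragraph{} Suppose $0<z_\ell<\bar z_A$. Let $p^*=p^A(z_\ell)$, with multiplier $\lambda$, and put
\[
\pi=p^*_0+p^*_\ell,\qquad \omega_0=p^*_0/\pi,\qquad \omega_\ell=p^*_\ell/\pi .
\]
The ties on $A$ and $A\setminus\ell$ share the same $\Lambda$. So \eqref{eq:curve} gives
\[
d(s'-s)=\Lambda^{-1}d\log(1+p^*_\ell/p^*_0),\qquad d(x_\ell-s)=\Lambda^{-1}d\log(p^*_\ell/p^*_0).
\]
Hence $s'$ is a smooth function of $(s,x_\ell)$, and for $j\in\{0,\ell\}$,
\begin{equation}\label{eq:merge}
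\partial_js'=\omega_j,\qquad \partial_{jj}s'=\Lambda\,\omega_j(1-\omega_j).
\end{equation}

\begin{lemma}\label{lem:C1}
The function $v^A$ does not depend on the choices of $\ell$, and it is continuously differentiable. Its gradient is given by the chain rule applied to any applicable step. In particular, the gradient is nonnegative and sums to one.
\end{lemma}

The proof is in Appendix \ref{app:C1}.

\subsection{The curvature bound}\label{subsec:curvature}

\paragraph{} Let $R_j=\partial_jp_j-\gamma p_j(1-p_j)$. Define
\[
\kappa^A(z)=\begin{cases}\sum_{i\in A}\alpha_i&\text{if }z\leq0,\\ \lambda\,p^A_0(z)\big(1-p^A_0(z)\big)&\text{if }0<z<\bar z_A,\\ 0&\text{if }z\geq\bar z_A,\end{cases}
\]
where $\lambda$ is the multiplier of $p^A(z)$. This function is nonincreasing by Lemma \ref{lem:ties}(ii).

\begin{proposition}\label{prop:curvature}
Let $A$ be nonempty.
\begin{enumerate}
\item[(i)] $v^A\geq\max\{s,\ s+z_*,\ \max_ix_i\}$ and $p_0\leq p^A_0(z_*)$.
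\item[(ii)] On every line parallel to the $j$th axis, $p_j$ is nondecreasing and Lipschitz. Almost everywhere on the line,
\[
R_j\leq K_j(p_j)\quad\text{if }j\in A,\qquad R_0\leq\kappa^A(z_*)\quad\text{if }j=0 .
\]
\end{enumerate}
\end{proposition}

The bound on $R_0$ drives the induction. Once a product has been absorbed into the outside option, its curvature is controlled by that of the outside option.

\begin{proof}
I use induction on $|A|$. If the smaller problem is empty, it has $\tilde v=\tilde s$, $\tilde p_0=1$, and $\tilde R_0=0$, and the bounds used below hold directly.

\emph{Part (i).} In each step, $v^A\geq x_i$ for the remaining products by induction. Also $x_i\leq s+z_i$ for all $i$, because $F_i\geq0$.

In a discard, $v^A\geq s\geq s+z_\ell\geq x_\ell$, and $p_0^A(z_*)=1$. In a replace step, $v^A\geq x_d=s+z_d\geq s+z_*>s$, and $p_0=0$. In a merge, \eqref{eq:above} gives $\tilde z_*\geq z'_\ell$. So $v^A\geq s'+z'_\ell=s+z_*$, which is at least $s$ and $x_\ell$. Moreover $\tilde p_0\leq\pi$, and hence
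\begin{equation}\label{eq:pj}
p_j=\omega_j\tilde p_0\leq p^*_j,\qquad j\in\{0,\ell\}.
\end{equation}

\emph{Part (ii).} Along a line parallel to an axis, $z_*$ is monotone. So the line splits into at most three intervals, one for each type of step. On each interval, Lemma \ref{lem:C1} shows that $p_j$ is a continuous selection from finitely many functions, one for each removed product. These functions are locally Lipschitz, by induction and \eqref{eq:merge}. Such a selection is locally Lipschitz, and its derivative is almost everywhere that of the selected function.

It therefore suffices to prove the bounds, and $\partial_jp_j\geq0$, for each formula at almost every point where it applies. The bounds are uniform and $p_j$ is continuous, so the Lipschitz property then extends to the whole line. For a product that remains, the claims are inherited from the smaller problem. Only the removed product and the outside option need attention.

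In a discard, $R_\ell=0$ and $R_0=\tilde R_0\leq\sum_{i\in A\setminus\ell}\alpha_i\leq\kappa^A(z_*)$. In a replace step, $R_0=0$ and, by Lemma \ref{lem:ties}(iii),
\[
R_d=\tilde R_0\leq\sum_{j\in A\setminus d}\alpha_j\leq\beta_d\leq K_d(p_d).
\]
In both cases monotonicity is inherited.

In a merge, let $j\in\{0,\ell\}$. The map $s'$ has a positive derivative in coordinate $j$, so the chain rule holds almost everywhere. By \eqref{eq:merge},
\[
\partial_jp_j=\omega_j^2\,\partial_0\tilde p_0+\tilde p_0\Lambda\,\omega_j(1-\omega_j)\geq0 .
\]
The terms in $\gamma$ cancel when $\gamma p_j(1-p_j)$ is subtracted, leaving
\[
R_j=\omega_j^2\tilde R_0+\tilde p_0\,\lambda\,\omega_j(1-\omega_j).
\]
Now $\tilde p_0\leq\pi$ and $\tilde R_0\leq\kappa^{A\setminus\ell}(z'_\ell)=\lambda\pi(1-\pi)$. Therefore
\[
R_j\leq\lambda\,\omega_j\pi(1-\omega_j\pi)=\lambda\,p^*_j(1-p^*_j).
\]
For $j=0$, the right side is $\kappa^A(z_*)$. For $j=\ell$, it is $K_\ell(p^*_\ell)$, which is at most $K_\ell(p_\ell)$ by \eqref{eq:pj}.
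\end{proof}

\subsection{An upper bound on the value}\label{subsec:upper}

\paragraph{} Fix $x_0$. By Proposition \ref{prop:curvature} and \eqref{eq:generator}, $v\geq\max_jx_j$ and, for every product $i$,
\begin{equation}\label{eq:HJB}
\frac{\sigma_i^2}{2}\big(\partial_{ii}v+\gamma(\partial_iv)^2\big)+\mu_i\,\partial_iv-c_i\leq0
\end{equation}
almost everywhere. The inequality also holds in the sense of distributions, since $\partial_iv$ is Lipschitz in $x_i$. Write $Q_t=\sum_ic_iT^i(t)$.

If $\gamma=0$, inequality \eqref{eq:HJB} is linear with constant coefficients. So it holds for every mollification $v_\eta$ of $v$. By It\^o's formula, $v_\eta(X_t)-Q_t$ is a nonincreasing process plus a martingale with bounded integrands. When $\E[\tau]<\infty$, it follows that $\E[v_\eta(X_\tau)-Q_\tau]\leq v_\eta(x)$. Since $v$ is Lipschitz, $v_\eta\to v$ uniformly, and $\E[Z]\leq v(x)$.

If $\gamma>0$, then $U=e^{\gamma v}$ satisfies the linear inequalities
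\[
\frac{\sigma_i^2}{2}\partial_{ii}U+\mu_i\partial_iU-\gamma c_iU\leq0,
\]
and so does a mollification $U_\eta$. Hence $e^{-\gamma Q_t}U_\eta(X_t)$ is a nonnegative supermartingale. Since $U_\eta/U\to1$ uniformly, $\E[e^{\gamma Z}]\leq e^{\gamma v(x)}$. In both cases, $V\leq v$.

\subsection{The index contest attains the bound}\label{subsec:attain}

\paragraph{} Assume that $C$ is nonempty, the other case being immediate. All sums below are over $C$. Write $\Gamma^i_t=\Gamma_i(m^i_t)$ and $H_t=\max_{i\in C}\Gamma^i_t$. These processes are continuous and nonincreasing.

\paragraph{Existence:} Continuous-time index rules were constructed by \citet{Mandelbaum} and \citet{EKK}. Here a short argument suffices. On each interval $[k/M,(k+1)/M)$, search a product whose index is highest at the left endpoint. As $M\to\infty$, the laws of $(T,B)$ are tight, and every limit point is a search process. By continuity of the indices, it satisfies $\int(H-\Gamma^i)\,dT^i=0$ for all $i\in C$. Fix any search process with this property that searches only in $C$.

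\paragraph{The state:} An index is constant while it is below $H$. By continuity,
\begin{equation}\label{eq:sync}
\Gamma^i_t=\min\{h_i,H_t\},\qquad\text{so}\qquad m^i_t=y_i(\min\{h_i,H_t\})\quad\text{for }t\leq\tau .
\end{equation}
Let $D^i=X^i-m^i$. If $D^i_t>0$, product $i$ has been searched, so $\Gamma^i=H$ near $t$. Since $m^i$ is constant near $t$, so are $H$ and all the $m^j$.

It follows that $d(D^iD^j)=D^i\,dX^j+D^j\,dX^i$ for $i\neq j$. After a Girsanov change of measure that removes the drifts, $D^iD^j$ is a nonnegative local martingale started at zero. It therefore vanishes: at most one product is above its running minimum at any time.

Before $\tau$, $D^i$ is at most $\int_0^1du/k_i(u)$. Let $f$ solve $\frac12\sigma_i^2f''+\mu_if'=1$ with $f(0)=f'(0)=0$. It\^o's formula gives $\E[T^i(\tau\wedge t)]=\E[f(D^i_{\tau\wedge t})]$, which is bounded in $t$. Hence $\E[\tau]<\infty$.

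\paragraph{A martingale:} Let $\Psi_i(u,p)$ solve
\[
\partial_{uu}\Psi_i=k_i(\partial_u\Psi_i),\qquad\Psi_i(0,p)=0,\qquad\partial_u\Psi_i(0,p)=p .
\]
This function is smooth. Its slope reaches $1$ at $u=\int_p^1dw/k_i(w)$, where its value is $\int_p^1w\,dw/k_i(w)$. Put
\[
\bar p^i_t=\bar p_i(\Gamma^i_t),\qquad S^i_t=\partial_u\Psi_i(D^i_t,\bar p^i_t),\qquad Y_t=H_t+\sum_i\Psi_i(D^i_t,\bar p^i_t).
\]
Then $Y_0=v(x)$, and $S^i\in[0,1]$ up to $\tau$. Ties are semialgebraic, hence piecewise monotone, so $\bar p^i$ is continuous with finite variation.

Both $m^i$ and $\bar p^i$ move only on $\{D^i=0\}$. There $\partial_p\Psi_i=0$ and $S^i=\bar p^i$. It\^o's formula thus gives
\[
dY=dH-\sum_i\bar p^i\,dm^i+\sum_i\Big(S^i\,dX^i+\frac{\sigma_i^2}{2}k_i(S^i)\,dT^i\Big).
\]
By \eqref{eq:sync} and the last identity in \eqref{eq:curve}, $dH=\sum_i\bar p^i\,dm^i$. Using \eqref{eq:generator},
\[
d(Y-Q)=\sum_i\Big(\sigma_iS^i\,dB^i-\frac{\gamma}{2}\sigma_i^2(S^i)^2\,dT^i\Big).
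\]
If $\gamma=0$, then $Y-Q$ is a martingale with bounded integrands, and $\E[\tau]<\infty$. If $\gamma>0$, then $e^{\gamma(Y-Q)}$ is a local martingale, and it is bounded up to $\tau$. In both cases optional stopping applies at $\tau$.

\paragraph{The terminal value:} It remains to check that $Y_\tau=X^J_\tau$. Suppose product $i$ is bought. Then $D^i_\tau>0$, so the other $D^j$ vanish and $H_\tau=m^i_\tau+F_i(\bar p^i_\tau)$. Hence
\[
Y_\tau=m^i_\tau+\int_{\bar p^i_\tau}^1\frac{1-w}{k_i(w)}\,dw+\int_{\bar p^i_\tau}^1\frac{w}{k_i(w)}\,dw=P_i(m^i_\tau)=X^i_\tau .
\]
Suppose instead that the default is taken. Then $H$ reaches $x_{j_0}$ for the first time at $\tau$, so it is not constant near $\tau$. All the $D^i_\tau$ vanish, and $Y_\tau=x_{j_0}$. The index contest therefore earns $v(x)$, which proves part (a).

\subsection{Choice probabilities and the product to search}\label{subsec:first}

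\paragraph{} Differentiability follows from Lemma \ref{lem:C1}. A policy $(T,B,\tau,J)$ that is optimal at $x$ is feasible at every other starting point. Its payoff is a smooth function of the starting point that touches $V$ from below at $x$. Equating the gradients gives part (b).

For part (c), suppose the last step merges product $i$. It has the highest initial index because $h_i=v(x)$. Let $\bar\lambda=\varphi_i(p_i)$. I show by induction that
\[
\bar\lambda\,p_j(1-p_j)\leq K_j(p_j)\quad(j\in A),\qquad \bar\lambda\,p_0(1-p_0)\leq\kappa^A(z_*).
\]
The first inequality says that $\varphi_j(p_j)\geq\bar\lambda$.

Both are equalities when $A=\{i\}$. For larger $A$, the inequality for each remaining product is inherited. In a discard, $p_\ell=0$ and $p_0=\tilde p_0$. In a replace step, $p_0=0$ and $p_d=\tilde p_0$. In these two cases, the claims follow as in Proposition \ref{prop:curvature} from $\bar\lambda\tilde p_0(1-\tilde p_0)\leq\sum_j\alpha_j$, where the sum is over the remaining products.

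In a merge, $\bar\lambda\tilde p_0(1-\tilde p_0)\leq\lambda\pi(1-\pi)$ and $\tilde p_0\leq\pi<1$. For $j\in\{0,\ell\}$, the factor $\omega_j(1-\omega_ju)/(1-u)$ is nondecreasing in $u$. Multiply the left side by its value at $\tilde p_0$ and the right side by its value at $\pi$. This gives $\bar\lambda p_j(1-p_j)\leq\lambda p^*_j(1-p^*_j)$, and the proof ends as in Proposition \ref{prop:curvature}. \qed

\section{Extension: no outside option}\label{sec:ext}

\paragraph{} Suppose that the buyer must choose a product, and let $A=\{1,\dots,N\}$. Only the first step of the algorithm changes. If $A$ has a dominant product, begin with a replace step.

Otherwise, the ties on $A$ converge, as $q\to1$, to a vector $p^\infty$ with $p^\infty_0=0$ and $0<p^\infty_i<1$. Let $\ell$ minimize $x_i+F_i(p^\infty_i)$, and call the minimum $h_\ell$. Let $z'$ be the level of the tie on $A\setminus\ell$ with coordinates $(p^\infty_i)_{i\neq\ell}$. Continue with the products $A\setminus\ell$ and the outside option $h_\ell-z'$. If no replace step follows, the contest has $C=A$ and no default, and $\bar p_i(h)=p^\infty_i$ for all $h\leq h_\ell$.

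\begin{proposition}\label{prop:none}
With this first step, Theorem \ref{thm:main} holds without an outside option.
\end{proposition}

\begin{proof}
If $A$ has a dominant product, the replace step applies for all sufficiently low $x_0$. The resulting contest never uses the outside option, so it remains optimal when that option is removed.

Otherwise, $x_0+z_i\to x_i+F_i(p^\infty_i)$ as $x_0\to-\infty$. If the minimizer $\ell$ is unique, the first step eventually merges $\ell$, and $s'\to h_\ell-z'$. By Lemma \ref{lem:C1}, $v$ converges to the value given by the modified algorithm. Its gradient also converges, to the one given by the chain rule, and the limits agree where several products are minimizers, as in Appendix \ref{app:C1}. So the limit function is $C^1$, and it inherits the inequalities of Section \ref{subsec:first}.

An outside option can only help, so this limit bounds the value from above. The argument of Section \ref{subsec:attain} shows that the contest attains it. Indeed, on the new piece $dy_i=dh$ and $\sum_ip^\infty_i=1$, so $dH=\sum_i\bar p^i\,dm^i$ still holds, and $Y$ is still bounded above. Part (b) follows as before.
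\end{proof}

\section{Conclusion}\label{sec:conclusion}

\paragraph{} Gradual search among unequal products has an exact solution even though Whittle's condition fails. The weakest product can always be absorbed into the outside option, and this determines a contest of individual trials that is optimal.

The argument uses independence, constant volatility, and the lower bound on drift in Assumption \ref{ass:drift}. It does not cover learning that slows down over time, as in \citet{FSS}, or binary values, as in \citet{KV}. Nor does it cover signal detection with a flow cost in place of discounting. I do not know whether the elimination step has an analogue in those models.

\begin{thebibliography}{99}\small
\bibitem[Az\'ema and Yor(1979)]{AY} Az\'ema, J. and M. Yor (1979). Une solution simple au probl\`eme de Skorokhod. \emph{S\'eminaire de Probabilit\'es XIII}.
\bibitem[Bowers et al.(2025)]{BLW} Bowers, R., E. Lindgren, and B. Waggoner (2025). Combinatorial Markov search. arXiv:2502.08976.
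\bibitem[Branco et al.(2012)]{BSV} Branco, F., M. Sun, and J. M. Villas-Boas (2012). Optimal search for product information. \emph{Management Science} 58.
\bibitem[Chawla et al.(2025)]{CCD} Chawla, S., D. Christou, and T. Dang (2025). Commitment gap via correlation gap. arXiv:2508.20246.
\bibitem[Chawla et al.(2024)]{CCHS} Chawla, S., D. Christou, A. Harlev, and Z. Scully (2024). Combinatorial selection with costly information. arXiv:2412.03860.
\bibitem[Che and Mierendorff(2019)]{CM} Che, Y.-K. and K. Mierendorff (2019). Optimal dynamic allocation of attention. \emph{American Economic Review} 109.
\bibitem[Doval(2018)]{Doval} Doval, L. (2018). Whether or not to open Pandora's box. \emph{Journal of Economic Theory} 175.
\bibitem[Durandard(2023)]{Durandard} Durandard, T. (2023). Dynamic delegation in promotion contests. arXiv:2308.05668.
\bibitem[El Karoui and Karatzas(1997)]{EKK} El Karoui, N. and I. Karatzas (1997). Synchronization and optimality for multi-armed bandit problems in continuous time. \emph{Computational and Applied Mathematics} 16.
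\bibitem[Ernst et al.(2020)]{ERZ} Ernst, P. A., L. C. G. Rogers, and Q. Zhou (2020). When is it best to follow the leader? \emph{Stochastic Processes and their Applications} 130.
\bibitem[Fu et al.(2023)]{FLL} Fu, H., J. Li, and D. Liu (2023). Pandora box problem with nonobligatory inspection: Hardness and approximation scheme. \emph{STOC}.
\bibitem[Fudenberg et al.(2018)]{FSS} Fudenberg, D., P. Strack, and T. Strzalecki (2018). Speed, accuracy, and the optimal timing of choices. \emph{American Economic Review} 108.
\bibitem[Glazebrook(1979)]{Glazebrook} Glazebrook, K. D. (1979). Stoppable families of alternative bandit processes. \emph{Journal of Applied Probability} 16.
\bibitem[Huang et al.(2019)]{HCZ} Huang, B., K. Cohen, and Q. Zhao (2019). Active anomaly detection in heterogeneous processes. \emph{IEEE Transactions on Information Theory} 65.
\bibitem[Ke et al.(2016)]{KSV} Ke, T. T., Z.-J. M. Shen, and J. M. Villas-Boas (2016). Search for information on multiple products. \emph{Management Science} 62.
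\bibitem[Ke and Villas-Boas(2019)]{KV} Ke, T. T. and J. M. Villas-Boas (2019). Optimal learning before choice. \emph{Journal of Economic Theory} 180.
\bibitem[Mandelbaum(1987)]{Mandelbaum} Mandelbaum, A. (1987). Continuous multi-armed bandits and multiparameter processes. \emph{Annals of Probability} 15.
\bibitem[Mandelbaum et al.(1990)]{MSV} Mandelbaum, A., L. A. Shepp, and R. J. Vanderbei (1990). Optimal switching between a pair of Brownian motions. \emph{Annals of Probability} 18.
\bibitem[McFadden(1978)]{McFadden} McFadden, D. (1978). Modelling the choice of residential location. In \emph{Spatial Interaction Theory and Planning Models}. North-Holland.
\bibitem[Posner and Rumsey(1966)]{PR} Posner, E. C. and H. Rumsey (1966). Continuous sequential decision in the presence of a finite number of hypotheses. \emph{IEEE Transactions on Information Theory} 12.
\bibitem[Weitzman(1979)]{Weitzman} Weitzman, M. L. (1979). Optimal search for the best alternative. \emph{Econometrica} 47.
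\bibitem[Whittle(1980)]{Whittle} Whittle, P. (1980). Multi-armed bandits and the Gittins index. \emph{Journal of the Royal Statistical Society B} 42.
\bibitem[Zigangirov(1966)]{Zigangirov} Zigangirov, K. Sh. (1966). On a problem in optimal scanning. \emph{Theory of Probability and its Applications} 11.
\bibitem[arXiv:2612.07553(2026)]{Horizon} \emph{The Brownian scanning problem over a fixed horizon} (2026). arXiv:2612.07553.
\bibitem[arXiv:2612.45534(2026)]{Yes} \emph{Yes, follow the leader! On optimal Gaussian scanning} (2026). arXiv:2612.45534.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:ties}}\label{app:ties}

\paragraph{An inequality:} Let $\varphi_0(p)=1/(p(1-p))$, which corresponds to $\alpha_0=\beta_0=1$. For a positive probability vector $p$ on $A\cup\{0\}$, define
\[
\theta_j=1+\frac{p_j\varphi_j'(p_j)}{\varphi_j(p_j)}=\frac{\beta_j\,p_j}{(1-p_j)K_j(p_j)}\in\Big(0,\frac{p_j}{1-p_j}\Big].
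\]
The upper bound holds because $K_j\geq\beta_j$.

Take a nonzero direction $dp$ with $\sum_jdp_j=0$. Put $u_j=dp_j/p_j$ and
\[
\varepsilon_j=-d\log\varphi_j(p_j)=(1-\theta_j)u_j .
\]
Let $j$ maximize $u$ and let $i$ minimize it. Since $\sum_kp_ku_k=0$,
\[
0<u_j\leq(1-p_j)(u_j-u_i),\qquad 0<-u_i\leq(1-p_i)(u_j-u_i).
\]
Therefore
\begin{equation}\label{eq:extreme}
\varepsilon_j-\varepsilon_i=(u_j-u_i)-\theta_ju_j+\theta_iu_i\geq(1-p_i-p_j)(u_j-u_i).
\end{equation}
Suppose that $p$ is a tie and $dp$ preserves the tie equations to first order. Then all the $\varepsilon_k$, $k\in A$, equal $-d\log\lambda$. Since $p_0>0$, inequality \eqref{eq:extreme} shows that \emph{$i$ and $j$ cannot both belong to $A$}.

\paragraph{Existence and uniqueness:} If $dp_0=0$ and $dp\neq0$, both extremes of $u$ lie in $A$, which is impossible. So, for fixed $q$, the linearized equations in $(p,\lambda)$ are nonsingular. By the implicit function theorem, the set of ties is locally a smooth curve parametrized by $q$.

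When $q$ stays in a compact subset of $(0,1)$, some $p_i$ lies in $[q/|A|,q]$. So $\lambda$ is bounded, and all coordinates stay away from $0$ and $1$. The projection of the set of ties onto $q$ is thus proper, hence a finite covering of $(0,1)$. Each $\varphi_i$ decreases strictly from $\infty$ on $(0,1/2]$, so there is exactly one tie for small $q$. The covering therefore has one sheet. It is semialgebraic because the equations are rational.

\paragraph{Parts (i) and (ii):} Take $dp$ to be the derivative in $q$. Then $u_0<0$, so the maximum of $u$ is attained in $A$. The minimum is therefore attained only at $0$. That is, $u_i>u_0$ for all $i\in A$, which is (i).

Inequality \eqref{eq:extreme} with $i=0$ gives $-d\log\lambda+d\log\varphi_0(p_0)\geq0$. So $\lambda p_0(1-p_0)$ is nonincreasing. As $q\to0$, $\lambda p_i\to\alpha_i$, which gives the limit in (ii).

\paragraph{Part (iii):} Semialgebraic functions have limits, possibly infinite, as $q\to1$. If $\lambda\to\infty$, each $p_i$ tends to $0$ or $1$, so $p\to e_d$ for some $d\in A$. Then $\lambda(1-p_d)\to\beta_d$, and $\lambda p_j\to\alpha_j$ for $j\in A\setminus d$. The claim follows because $1-p_d>\sum_{j\in A\setminus d}p_j$. \qed

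\subsection{Proof of Lemma \ref{lem:C1}}\label{app:C1}

\paragraph{} I use induction on $|A|$. Each applicable step gives a value and, by the chain rule, a candidate gradient. I show that both are well defined and continuous.

\paragraph{Two possible discards:} The condition $x_\ell+a_\ell\leq s$ does not depend on $A$. If it holds for $\ell$ and $m$, either product can be discarded after the other. Both orders give the value and gradient of $v^{A\setminus\{\ell,m\}}$.

\paragraph{Two possible merges:} Suppose $z_\ell=z_m=z_*\in(0,\bar z_A)$, and let $p^*=p^A(z_*)$. After $\ell$ is merged, \eqref{eq:above} holds with equality for $m$. So $m$ can be merged next. The resulting outside option is $s+z_*-z''$, where $z''$ is the level of the restriction of $p^*$ to $A\setminus\{\ell,m\}$, or $0$ if that set is empty. By \eqref{eq:merge}, its derivatives in $(s,x_\ell,x_m)$ are
\[
\frac{(p^*_0,\,p^*_\ell,\,p^*_m)}{p^*_0+p^*_\ell+p^*_m}.
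\]
Both expressions are symmetric in $\ell$ and $m$.

\paragraph{The boundary $z_*=0$:} Along merges of $\ell$ with $z_\ell\downarrow0$, one has $s'-s\to0$ and $\omega_\ell\to0$. The value and gradient converge to those obtained by discarding $\ell$.

\paragraph{The boundary $z_*=\bar z_A$:} Consider merges of $\ell$ with $z_\ell\uparrow\bar z_A<\infty$. If $\ell=d$, then $z'_\ell\to0$ and $\omega_d\to1$, and $s'$ tends to $s+\bar z_A=x_d$. The limit is the replace step.

If $\ell\neq d$, the restricted ties on $A\setminus\ell$ have $\lambda\to\infty$ and $p_d\to1$. So $d$ is dominant in $A\setminus\ell$, and $z'_\ell\to\bar z_{A\setminus\ell}$. By \eqref{eq:above}, a replace step applies to the limiting smaller problem. The value and gradient therefore converge to those of $v^{A\setminus\{\ell,d\}}(\cdot,x_d)$, with zero derivatives in $s$ and $x_\ell$.

At the limit point, the replace step for $A$ gives $v^{A\setminus d}(\cdot,x_d)$. There $x_\ell+a_\ell=s+\bar z_A\leq x_d$, so $\ell$ can be discarded. This yields the same value and gradient.

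\paragraph{Differentiability:} The value and the candidate gradient are thus continuous everywhere. Since $z_*$ is monotone in each coordinate, a line parallel to an axis splits into at most three intervals, one for each type of step. On each interval, $v^A$ is locally a selection from finitely many $C^1$ functions, whose values and derivatives agree wherever two of them apply. So $v^A$ has continuous partial derivatives, equal to the candidate ones. The gradient is nonnegative and sums to one by induction, because $\omega_0,\omega_\ell>0$ and $\omega_0+\omega_\ell=1$. \qed

\end{document}
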